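\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\obs}{{\bf obs}}
\newcommand{\Ak}{\mathcal{A}_{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\em #1:}}

\title{The Number of Minor-Obstructions for\\ $k$-Apex Sub-unicyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Graphs with no more than one cycle are called {\em sub-unicyclic}, and graphs within $k$ vertex deletions of such a graph are called {\em $k$-apex sub-unicyclic}. Leivaditis, Singh, Stamoulis, Thilikos, Tsatsanis, and Velona found the 29 minor-obstructions of the latter class for $k=1$ and gave a lower bound of roughly $6.278^{k}$ on their number for general $k$. We prove that this number is $k^{(3+o(1))k^{2}}$. More precisely, its logarithm is $3k^{2}\log k-\Theta(k^{2}\log\log k)$. The same estimate holds for $k$-apex pseudoforests. Our methods also show that the graphs with a feedback vertex set of size at most $k$ have $k^{(2+o(1))k^{2}}$ minor-obstructions, and that $k$-apex planar graphs have at least $k^{(3/2-o(1))k^{3}}$.
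\end{abstract}

\section{Introduction}

We write $\cS$ for the class of {\em sub-unicyclic} graphs, that is, graphs having no more than one cycle. It lies between the class $\cF$ of forests and the class $\cP$ of {\em pseudoforests}, in which each connected component is allowed one cycle.

The {\em minors} of a graph are the graphs that result from it by deleting vertices, deleting edges, and contracting edges. A class $\cG$ that contains the minors of all its members is {\em minor-closed}. Such a class is determined by its {\em minor-obstruction set} $\obs(\cG)$, which consists of the minor-minimal graphs outside $\cG$, taken up to isomorphism. Robertson and Seymour~\cite{RS} proved that this set is always finite. The class $\Ak(\cG)$ of {\em $k$-apices} of $\cG$ consists of the graphs that have a set of at most $k$ vertices whose deletion leaves a member of $\cG$. It is minor-closed whenever $\cG$ is, and one may ask how $|\obs(\Ak(\cG))|$ grows with $k$.

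Complete lists of obstructions are available only for small $k$. Forests were treated for $k\leq 2$ in~\cite{CDF,DCF}. For $k=1$, there are 57 obstructions for outerplanar graphs~\cite{DD}, 33 for pseudoforests~\cite{LP}, and 29 for sub-unicyclic graphs~\cite{LS}. For planar graphs, already the case $k=1$ is open (see~\cite{PPP} for recent progress).

For general $k$, one line of work concerns the number of vertices of an obstruction. Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} bounded it by a polynomial in $k$ when $\cG$ excludes a planar graph, and Sau, Stamoulis, and Thilikos~\cite{SST} gave a bound for every minor-closed $\cG$. A second line gives lower bounds on the number of obstructions. Dinneen~\cite{Din} obtained an exponential bound for classes whose obstructions are connected, and Ru\'e, Stavropoulos, and Thilikos~\cite{RST} counted the outerplanar graphs in $\obs(\Ak(\cF))$. The work closest to ours is that of Leivaditis, Singh, Stamoulis, Thilikos, Tsatsanis, and Velona~\cite{LS}. They described and counted the cacti in $\obs(\Ak(\cS))$, and concluded that
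\[
|\obs(\Ak(\cS))|=\Omega(k^{-5/2}x^{k}),\qquad\text{where } x\approx 6.27888.
\]
To our knowledge, this is the best lower bound in the literature.

\paragraph{Our results.}
Our main result (Theorem~\ref{thm:main}) determines the growth of the whole obstruction set. For both $\cG=\cS$ and $\cG=\cP$, we prove that
\[
\log|\obs(\Ak(\cG))|=3k^{2}\log k-\Theta(k^{2}\log\log k).
\]
For forests we obtain $\log|\obs(\Ak(\cF))|=(2+o(1))k^{2}\log k$. These results are asymptotic and do not identify the obstruction set for any new value of $k$.

We begin with the structure of the obstructions (Section~\ref{sec:structure}). We show that the graphs in $\obs(\Ak(\cS))$ have maximum degree at most $3k+4$, which is within one of the truth, and $O(k^{2})$ vertices. We also describe the surroundings of a vertex whose degree is close to the maximum. The proof is an exchange argument, whose idea comes from Thomass\'e's quadratic kernel for {\sc Feedback Vertex Set}~\cite{Tho}; see~\cite{Iwa,PRS,RaiS} for related kernels. These kernels already suggest the quadratic order of magnitude, but our count needs the exact leading constant of the degree bound and the additional structure.

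Next we construct many obstructions from incidence graphs of block designs (Section~\ref{sec:designs}). The construction applies to a wide family of minor-closed classes (Theorem~\ref{thm:lower}). For example, it gives $k^{(3/2-o(1))k^{3}}$ obstructions for $k$-apex planar graphs. Its starting point is the known device of attaching a separate gadget to every $r$-subset of a set of $k+r$ vertices. This was used, to obtain one obstruction for each $k$, by Cattell, Dinneen, and Fellows~\cite[Observation 21]{CDF} for forests and by Ghazy, Greilhuber, Hartmann, and Sharma~\cite{GGHS}, following~\cite{GJLS}, for graphs of bounded treewidth. We let a single vertex serve many disjoint $r$-subsets at once, and we count the ways of grouping the subsets. For this we adapt the nearly complete graphs of Alon, Moitra, and Sudakov~\cite{AMS} that decompose into large induced matchings.

Finally, we encode each obstruction by a tree and a word, and we use the results of Section~\ref{sec:structure} to compress the word (Section~\ref{sec:enum}). This gives the matching upper bound.

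\section{Preliminaries}

\textbf{Sets, integers, and estimates.}
We set $[n]=\{1,\ldots,n\}$. An {\em $r$-set} is a set with $r$ elements. Logarithms are natural. Asymptotic notation refers to $k\to\infty$, with the class $\cG$ fixed. We use Hoeffding's inequality~\cite{Hoe} in the following form: if $Z$ is a sum of $N$ independent $\{0,1\}$-valued random variables and $t>0$, then each of the events $Z\geq \mathbb{E}Z+t$ and $Z\leq \mathbb{E}Z-t$ has probability at most $\exp(-2t^{2}/N)$.

\paragraph{Graphs.}
Graphs are finite and simple. We write $G\setminus S$ for the result of deleting a vertex set $S$, and $G\setminus e$ and $G/e$ for the results of deleting and contracting an edge $e$. A vertex set is {\em connected} if it induces a connected subgraph, and it is a {\em vertex cover} if it meets every edge. For a connected graph $K$ we set $\mu(K)=|E(K)|-|V(K)|+1$. Thus $K$ is a tree if and only if $\mu(K)=0$, and $K$ is sub-unicyclic if and only if $\mu(K)\leq 1$. An {\em induced matching} of a hypergraph is a set of pairwise disjoint edges whose union contains no further edge.

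\paragraph{Minors.}
A graph $H$ is a minor of $G$ exactly when it has a {\em model} in $G$. This is a family of pairwise disjoint, non-empty, connected vertex sets of $G$, called {\em branch sets} and indexed by $V(H)$, such that the branch sets of adjacent vertices of $H$ are joined by an edge of $G$. Every graph outside a minor-closed class has a minor in the obstruction set of that class.

\paragraph{Sub-unicyclic graphs.}
Each of $\cF$, $\cS$, and $\cP$ is minor-closed. Each is also closed under adding a vertex of degree at most one and under subdividing an edge. The classes of their $k$-apices inherit these properties.

\section{Structure of the obstructions}
\label{sec:structure}

We first record some consequences of minimality. For $\cS$, the first of them appears in~\cite{LS}.

\begin{observation}\label{obs:basic}
Let $\cG\in\{\cF,\cS,\cP\}$ and $G\in\obs(\Ak(\cG))$.
\begin{enumerate}
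\item Every vertex of $G$ has degree at least two, and every vertex of degree two lies on a triangle.
\item For every edge $e$ there is a set $S_{e}$ of at most $k$ vertices, containing no endpoint of $e$, such that $(G\setminus e)\setminus S_{e}\in\cG$.
\item There is a set $X$ of exactly $k+1$ vertices such that $G\setminus X\in\cG$.
\end{enumerate}
\end{observation}

\begin{proof}
If (1) failed, then $G$ would arise from a proper minor by adding a vertex of degree at most one or by subdividing an edge, and so it would belong to $\Ak(\cG)$. The set $S_{e}$ exists by minimality. It avoids the endpoints of $e$ because $G\setminus S_{e}\notin\cG$. For (3), add an endpoint of $e$ to $S_{e}$. The resulting set has more than $k$ vertices because $G\notin\Ak(\cG)$.
\end{proof}

\subsection{The surroundings of a vertex}

The next lemma bounds the degree of a vertex $v$. It also says that, if the bound is nearly attained, then only a few other vertices are adjacent to many of the connected sets that touch $v$, once some of these sets are discarded.

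\begin{lemma}\label{lem:degree}
Let $\cG\in\{\cF,\cS,\cP\}$, $G\in\obs(\Ak(\cG))$, and $v\in V(G)$.
\begin{enumerate}
\item If $\cG=\cF$, then $\deg(v)\leq 2k+2$.
\item If $\cG\in\{\cS,\cP\}$, then $\delta(v):=3k+4-\deg(v)$ is non-negative. Moreover, there is a set $H_{v}\subseteq V(G)\setminus\{v\}$ with $|H_{v}|\leq\delta(v)$ that has the following property. Let $\cQ$ be any collection of pairwise disjoint connected subsets of $V(G)\setminus\{v\}$, each containing a neighbour of $v$. Then at most $k+5\delta(v)+4$ members of $\cQ$ can be discarded so that every vertex outside $H_{v}\cup\{v\}$ has neighbours in at most three of the remaining members.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=0$ if $\cG=\cF$ and $c=1$ otherwise, so that $\mu\leq c$ for all connected graphs in $\cG$. Fix an edge $e_{0}$ incident to $v$ and set $S=S_{e_{0}}$. A {\em twig} is a component of $G\setminus(S\cup\{v\})$ that is a tree and is joined to $v$ by exactly one edge. Let $D$ be the set of edges that join $v$ to a twig or to a vertex of $S$.

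\step{Claim 1} At most $2c+2$ edges incident to $v$ lie outside $D$.

\step{Proof of Claim 1} Let $K$ be the component of $G\setminus S$ that contains $v$, and note that $K\setminus e_{0}\in\cG$. We have $\mu(K)\leq c+1$ if $K\setminus e_{0}$ is connected, and $\mu(K)\leq 2c\leq c+1$ otherwise. For a component $C$ of $K\setminus\{v\}$, let $a(C)\geq 1$ be the number of edges between $v$ and $C$. Then
\[
\mu(K)=\sum_{C}\bigl(\mu(C)+a(C)-1\bigr),
\]
and all terms are non-negative. If $C$ is not a twig, then $\mu(C)\geq1$ or $a(C)\geq2$. In both cases $a(C)\leq 2(\mu(C)+a(C)-1)$. Summing over these components proves Claim 1.

\medskip
To each $f\in D$ we assign two vertex sets $C_{f}$ and $\partial f$. If $f$ leads to a twig, then $C_{f}$ is the vertex set of this twig and $\partial f$ is the set of its neighbours in $S$. If $f=vy$ with $y\in S$, then $C_{f}=\emptyset$ and $\partial f=\{y\}$. The sets $C_{f}$ are pairwise disjoint. For $Y\subseteq S$ let
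\[
\Gamma(Y)=\{f\in D\mid \partial f\cap Y\neq\emptyset\}.
\]
Choose an inclusion-maximal set $W\subseteq S$, possibly empty, with $|\Gamma(W)|\leq(2+c/2)|W|$. Set $A=S\setminus W$, $D'=D\setminus\Gamma(W)$, and $\Gamma'(Y)=\Gamma(Y)\cap D'$. Then $\partial f\subseteq A$ for every $f\in D'$, and the maximality of $W$ gives
\begin{equation}\label{eq:expand}
|\Gamma'(Y)|>(2+c/2)|Y|\qquad\text{for every non-empty }Y\subseteq A.
\end{equation}

\step{Claim 2} Let $e\in D'$ and $Y=A\setminus S_{e}$. Then $Y\neq\emptyset$ and $|\Gamma'(Y)\setminus\{e\}|\leq 2|Y|-1+c$.

\step{Proof of Claim 2} Let $U=\bigcup_{f\in D'}C_{f}$ and $S'=(S_{e}\setminus U)\cup A$. We have $S_{e}\subseteq S'\cup U$, and the endpoint of $e$ other than $v$ lies in $A\cup U$. Hence $G\setminus(S'\cup U)$ is a subgraph of $(G\setminus e)\setminus S_{e}$ and belongs to $\cG$. Since $\partial f\subseteq S'$ for all $f\in D'$, the graph $G\setminus S'$ arises from $G\setminus(S'\cup U)$ by attaching trees to $v$, each by a single edge. Therefore $G\setminus S'\in\cG$, and so $|S'|>k\geq|S_{e}|$. As $|S'|=|S_{e}|-|S_{e}\cap U|+|Y|$, we obtain
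\[
|S_{e}\cap U|\leq|Y|-1.
\]
In particular, $Y\neq\emptyset$.

Let $\ell$ be the number of edges $f\in\Gamma'(Y)\setminus\{e\}$ with $C_{f}\cap S_{e}=\emptyset$. By the last inequality, $\ell\geq|\Gamma'(Y)\setminus\{e\}|-(|Y|-1)$. Each such $f$ is the first edge of a path from $v$ to $Y$ whose internal vertices lie in $C_{f}$. These $\ell$ paths share no edges and no internal vertices. Together with $v$, they form a connected subgraph of $(G\setminus e)\setminus S_{e}$ with $\mu\geq \ell-|Y|$. Thus $\ell\leq|Y|+c$, and Claim 2 follows.

\medskip
If $c=0$, then the conclusion of Claim 2 contradicts~\eqref{eq:expand}. Hence $D'=\emptyset$ and $|D|\leq2|W|\leq2k$. Together with Claim 1, this proves (1).

Now let $c=1$, and let $e$ and $Y$ be as in Claim 2. We have $|\Gamma'(Y)\setminus\{e\}|\leq2|Y|$ and $|\Gamma'(Y)|>\frac52|Y|$. This is possible only if $e\in\Gamma'(Y)$, $|Y|=1$, and $|\Gamma'(Y)|=3$. Define
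\[
H_{v}=\{y\in A\mid |\Gamma'(\{y\})|>3\}.
\]
We have just seen that every $e\in D'$ belongs to $\Gamma'(\{y\})$ for some $y\in A\setminus H_{v}$. Therefore
\[
\deg(v)-4\leq|\Gamma(W)|+|D'|\leq\tfrac52|W|+3|A\setminus H_{v}|\leq 3k-\tfrac12|W|-3|H_{v}|.
\]
In other words, $\delta(v)\geq\frac12|W|+3|H_{v}|$. It follows that $\delta(v)\geq0$, $|H_{v}|\leq\delta(v)$, and $|\Gamma(W)|\leq5\delta(v)$.

Finally, let $\cQ$ be as in the statement. For each $Q\in\cQ$ choose an edge $e_{Q}$ from $v$ to $Q$; these edges are distinct. Discard the at most $k$ members that meet $S$ and the at most $5\delta(v)+4$ members with $e_{Q}\notin D'$. Each remaining $Q$ is contained in $C_{e_{Q}}$, so the remaining members lie in distinct twigs. Hence a vertex outside $S\cup\{v\}$ has neighbours in at most one of them. If a vertex $y\in S$ has a neighbour in a remaining member $Q$, then $y\in A$ and $e_{Q}\in\Gamma'(\{y\})$. For $y\notin H_{v}$ this happens at most three times.
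\end{proof}

\subsection{The size of the obstructions}

\begin{theorem}\label{thm:size}
Let $\cG\in\{\cF,\cS,\cP\}$. Every graph in $\obs(\Ak(\cG))$ has maximum degree at most $3k+4$ and has $O(k^{2})$ vertices. For $\cG=\cS$, the number of vertices is at most $6k^{2}+15k+12$.
\end{theorem}

\begin{proof}
The degree bound is part of Lemma~\ref{lem:degree}. Let $G$ be an obstruction, let $X$ be as in Observation~\ref{obs:basic}, and let $F=G\setminus X$. The number $m$ of edges between $X$ and $F$ is at most $(k+1)(3k+4)$. At most $m$ vertices of $F$ have a neighbour in $X$, and they include all vertices of degree at most one in $F$. A pseudoforest has no more vertices of degree at least three than vertices of degree one, so $F$ has at most $m$ vertices of degree at least three. Every other vertex of $F$ has degree two in both $F$ and $G$, and therefore lies on a triangle of $F$.

If $\cG\neq\cP$, then $F$ has at most one triangle, and $|V(G)|\leq(k+1)+2m+3\leq6k^{2}+15k+12$. If $\cG=\cP$, then minimality implies that no component of $G$ is sub-unicyclic. So every component of $F$ has a neighbour in $X$. Thus $F$ has at most $m$ triangles, and $|V(G)|\leq(k+1)+5m$.
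\end{proof}

A variant of the augmented complete graph of~\cite{CDF} shows that the degree bound is tight up to an additive one, and the size bound up to a constant factor.

\begin{observation}
The set $\obs(\Ak(\cS))$ contains a graph with $(k+2)^{2}$ vertices and maximum degree $3k+3$.
\end{observation}

\begin{proof}
For every edge $xy$ of $K_{k+2}$, add two new vertices adjacent to $x$ and $y$. If we delete at most $k$ vertices, $j$ of which are new, then at least $j+2$ vertices of the clique survive. They span more than $j$ edges. So some edge survives together with both of its new vertices, and more than one cycle remains.

Suppose that we delete one of the five edges associated with $xy$, or contract one of the four new ones. Then deleting the other $k$ vertices of the clique leaves a sub-unicyclic graph. If we contract $xy$ itself, then the resulting graph has a vertex cover of size $k+1$, and deleting $k$ vertices of this cover leaves a forest.
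\end{proof}

\section{Construction of obstructions from designs}
\label{sec:designs}

\paragraph{The type of a class.}
For $r\geq2$ and $\lambda,t\geq0$, we define a bipartite graph $J(r,\lambda,t)$. One of its sides is an $r$-set $T$. The other side consists of $\lambda$ vertices with neighbourhood $T$ and, for each $(r-1)$-subset $Y$ of $T$, of $t$ vertices with neighbourhood $Y$. For $\lambda\geq1$, a minor-closed class $\cG$ has {\em type} $(r,\lambda)$ if
\[
J(r,\lambda-1,t)\in\cG\ \text{ for all } t\qquad\text{and}\qquad J(r,\lambda,t_{0})\notin\cG\ \text{ for some } t_{0}.
\]

\begin{observation}\label{obs:types}
The class $\cF$ has type $(2,2)$. The classes $\cS$ and $\cP$, the cacti, and the outerplanar graphs have type $(2,3)$. The planar graphs have type $(3,3)$. For $h\geq4$, the $K_{h}$-minor-free graphs and the graphs of treewidth at most $h-2$ have type $(h-1,1)$.
\end{observation}

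\begin{proof}
The graph $J(2,\lambda,t)$ is $K_{2,\lambda}$ with pendant vertices added, which settles the cases with $r=2$. The graph $J(3,3,t)$ contains $K_{3,3}$. The graph $J(3,2,t)$ is planar, since it arises from the bipyramid over the triangle $T$ by replacing each edge of this triangle with $t$ paths of length two. The graph $J(h-1,0,t)$ has a tree decomposition of width $h-2$, whose bags are $T$ and the closed neighbourhoods of the other vertices. Finally, if $t\geq\binom{h-1}{2}$, then contractions in $J(h-1,1,t)$ turn $T$ into a clique and produce a $K_{h}$.
\end{proof}

This section is devoted to the following lower bound.

\begin{theorem}\label{thm:lower}
If $\cG$ is a minor-closed class of type $(r,\lambda)$, then
\[
\log|\obs(\Ak(\cG))|\geq\frac{\lambda}{(r-1)!}\,k^{r}\log k-O(k^{r}\log\log k).
\]
\end{theorem}

For the rest of the section we fix $\cG$, $r$, $\lambda$, and $t_{0}$, and we let $X$ be a set of $n=k+r$ {\em points}.

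\begin{observation}\label{obs:members}
The class $\cG$ contains
\begin{enumerate}
\item every bipartite graph with a side $T$ of size $r$ in which at most $\lambda-1$ vertices are adjacent to all of $T$, and
\item every graph with a vertex cover of size at most $r-1$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $t$ be large. A graph as in (1) is a subgraph of $J(r,\lambda-1,t)$. A graph as in (2) is a minor of $K_{r-1,t}$, which is also a subgraph of $J(r,\lambda-1,t)$.
\end{proof}

\subsection{From designs to obstructions}

\paragraph{Designs.}
Let $\cT$ be a family of $r$-subsets of $X$, whose members we call {\em tight}. A {\em $\cT$-design} is a multiset $\cB$ of subsets of $X$, called {\em blocks}, such that
\begin{itemize}
\item[(D1)] every tight set is contained in exactly $\lambda$ blocks, counted with multiplicity, and
\item[(D2)] every block is a disjoint union of at least two tight sets and contains no other tight set.
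\end{itemize}

We turn each design into a graph outside $\Ak(\cG)$. This graph need not be minimal. However, the design can be read off from every obstruction that it contains.

\begin{lemma}\label{lem:design}
If there are $N$ different $\cT$-designs for some family $\cT$, then
\[
|\obs(\Ak(\cG))|\geq N\cdot e^{-O(k\log k)}.
\]
\end{lemma}

\begin{proof}
Given a $\cT$-design $\cB$, we build a bipartite graph $G$ with $X$ as one side. For every block $B$, counted with multiplicity, we add a vertex $v_{B}$ with neighbourhood $B$. For every $Y\subseteq X$ that is an $(r-1)$-set or a non-tight $r$-set, we add $k+\lambda+t_{0}$ vertices with neighbourhood $Y$, called {\em fillers}. There are at most $\lambda\binom nr$ blocks, so $G$ has $O(k^{r+1})$ vertices.

\step{Claim 1} $G\notin\Ak(\cG)$.

\step{Proof of Claim 1} Let $S$ be a set of at most $k$ vertices and let $j=|S\setminus X|$. Then $|X\setminus S|\geq r+j$. We look for an $r$-set $T\subseteq X\setminus S$ with at least $\lambda$ common neighbours outside $S$. Any non-tight $r$-subset of $X\setminus S$ will do, because of its fillers. So suppose that all $r$-subsets of $X\setminus S$ are tight. At least $j+1$ of them contain a fixed $(r-1)$-subset of $X\setminus S$. As $r\geq2$, these sets pairwise intersect, and by (D2) no block contains two of them. Since $v_{B}\in S$ for at most $j$ blocks $B$, one of these sets lies in no such block. By (D1), we can take it as $T$.

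Each $(r-1)$-subset of $T$ has at least $t_{0}$ fillers outside $S$. Hence $G\setminus S$ contains $J(r,\lambda,t_{0})$, and Claim 1 follows.

\step{Claim 2} If $B$ is a block, $x\in B$, and $e=xv_{B}$, then $G\setminus e$ and $G/e$ belong to $\Ak(\cG)$.

\step{Proof of Claim 2} By (D2), the block $B$ contains tight sets $T$ and $T'$ with $x\in T$ and $x\notin T'$. No filler is adjacent to all points of a tight set, so each of $T$ and $T'$ has exactly $\lambda$ common neighbours in $G$, one of which is $v_{B}$. From $G\setminus e$, delete the $k$ vertices of $X\setminus T$. From $G/e$, in which we call the contracted vertex $x$, delete the $k$ vertices of $X\setminus T'$. Both resulting graphs are as in Observation~\ref{obs:members}(1). Claim 2 follows.

\medskip
By Claim 1, $G$ has a minor $G^{*}\in\obs(\Ak(\cG))$. Fix a model of $G^{*}$ in $G$. The vertices of $G^{*}$ whose branch sets meet $X$ form a vertex cover of $G^{*}$. By Observation~\ref{obs:members}(2), this cover has at least $k+r$ vertices. Hence every point lies in a branch set, and no two points lie in the same one. We may thus regard $X$ as a subset of $V(G^{*})$. All other branch sets are singletons, because $V(G)\setminus X$ is independent.

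\step{Claim 3} For every block $B$, the set $\{v_{B}\}$ is a branch set, and the corresponding vertex of $G^{*}$ has neighbourhood $B$.

\step{Proof of Claim 3} Suppose that $v_{B}$ lies in the branch set of a point $x$. This branch set is connected and contains no other point, so $x\in B$ and $G^{*}$ is a minor of $G/xv_{B}$. Suppose next that $v_{B}$ lies in no branch set, or that $\{v_{B}\}$ is the branch set of a vertex that is not adjacent in $G^{*}$ to all of $B$. Then $G^{*}$ is a minor of $G\setminus xv_{B}$ for some $x\in B$. Both conclusions contradict Claim 2. Since $v_{B}$ has no neighbours outside $B$, Claim 3 follows.

\medskip
Every vertex of $G^{*}$ outside $X$ comes from a block or from a filler. Blocks have at least $2r$ points, whereas fillers have degree at most $r$. Therefore $\cB$ is the multiset of the neighbourhoods of the vertices in $V(G^{*})\setminus X$ whose degree exceeds $r$. So $\cB$ is determined by the graph $G^{*}$ and an injection of $X$ into $V(G^{*})$. Consequently, each obstruction arises from at most $(O(k^{r+1}))^{n}=e^{O(k\log k)}$ designs.
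\end{proof}

\subsection{Constructing many designs}

Condition (D2) says that every block is the union of an induced matching of the hypergraph $(X,\cT)$. To obtain many designs, we want almost all $r$-sets to be tight and the blocks to be large. For $r=2$, the coding construction of Alon, Moitra, and Sudakov~\cite[Section 2.2]{AMS} reconciles these two demands. The next lemma adapts their construction to $r$-sets.

\begin{lemma}\label{lem:ams}
Let $d\geq1$, $p=(4r^{3})^{d}$, and $\eta=r\exp(-d/(32r^{2}))$. There is an $r$-uniform hypergraph with $p$ vertices and at least $(1/r!-2\eta)p^{r}$ edges whose edge set is partitioned into at most $\eta p^{r}$ induced matchings, each having at least two edges.
\end{lemma}

\begin{proof}
Let $b=4r^{3}$. The vertex set is $[b]^{d}$, and we view an ordered $r$-tuple of vertices as the rows of an $r\times d$ matrix. A column is {\em rainbow} if its entries are distinct. A matrix is {\em good} if fewer than $d/(4r)$ of its columns are not rainbow. A good matrix has distinct rows and stays good when they are permuted. We take as edges the sets of rows of the good matrices.

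A random column fails to be rainbow with probability at most $\binom r2/b\leq1/(8r)$. By Hoeffding's inequality with $t=d/(8r)$, at most $\eta p^{r}$ matrices are not good. Hence there are at least $(1-\eta)p^{r}/r!$ edges.

Call two good matrices {\em equivalent} if one arises from the other by shifting each rainbow column cyclically by some amount. If a good matrix has $d'$ rainbow columns, then $d/2\leq d'\leq d$, and the shifts identify its equivalence class with $\mathbb{Z}_{r}^{d'}$. Call a vector in $\mathbb{Z}_{r}^{d'}$ {\em balanced} if every element of $\mathbb{Z}_{r}$ occurs in it at least $d/(4r)$ times. In a random vector, the expected number of occurrences of an element is $d'/r\geq d/(2r)$. So, by Hoeffding's inequality, the proportion of unbalanced vectors is at most $r\exp(-d/(8r^{2}))\leq\eta$.

Join two distinct members of the equivalence class if their difference is unbalanced. Since the zero vector is unbalanced, this graph has maximum degree at most $\eta r^{d'}-1$, and it has a proper colouring with at most $\eta r^{d'}$ colours. Doing this in every equivalence class, we partition the good matrices into at most $\eta p^{r}$ colour classes.

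Let $P$ and $P'$ be distinct matrices in one colour class. Index the rows by $\mathbb{Z}_{r}$. There is a balanced vector $a$ such that $P'_{j,i}=P_{j+a_{i},i}$ for all $j$ and all rainbow columns $i$. Row $j$ of $P$ and row $j'$ of $P'$ agree in the rainbow column $i$ exactly when $a_{i}=j-j'$. These two rows therefore agree in at least $d/(4r)$ columns and differ in at least one. So they are distinct vertices, and no edge contains both. Thus every colour class yields an induced matching.

Keep each edge in only one of these matchings. Then discard all matchings with fewer than two edges, and remove their edges from the hypergraph. This removes at most $\eta p^{r}$ edges, and the remaining matchings are still induced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ be large, and let $\cH$ be the hypergraph given by Lemma~\ref{lem:ams} for $d=\lceil32r^{2}\log\log n\rceil$. Then $\eta\leq r/\log n$ and $p=(\log n)^{O(1)}$. Set $q=\lfloor n/p\rfloor$ and choose pairwise disjoint $q$-sets $X_{u}\subseteq X$, one for each vertex $u$ of $\cH$. A {\em lift} of an edge $e$ of $\cH$ is an $r$-set with one point in $X_{u}$ for each $u\in e$. Every edge has $q^{r}$ lifts. Let $\cT$ consist of the lifts of all edges, and set $s=\lambda q^{r}$.

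Let $M$ be one of the induced matchings of the partition. For each $e\in M$, choose a sequence of length $s$ in which every lift of $e$ appears exactly $\lambda$ times. There are $s!/(\lambda!)^{q^{r}}$ such sequences. For each $i\in[s]$, form a block by taking the union of the $i$-th terms of the $|M|$ sequences. Such a block has one point in $X_{u}$ for each $u$ covered by $M$, and no other points. As $M$ is induced, the only tight sets in the block are the $|M|\geq2$ lifts from which it was formed.

The ordered list of the $s$ blocks determines the sequences, so each multiset of blocks is obtained at most $s!$ times. The number of multisets that we can obtain from $M$ is therefore at least
\[
(s!)^{|M|-1}\big/(\lambda!)^{|M|q^{r}}.
\]
Choosing one multiset for each $M$ and taking their union gives a $\cT$-design. Different choices give different designs, because a block determines the matching it comes from. Hence the number $N$ of $\cT$-designs satisfies
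\[
\log N\geq\Bigl(\frac1{r!}-3\eta\Bigr)p^{r}\log(s!)-(pq)^{r}\log(\lambda!)
\geq\Bigl(\frac1{r!}-3\eta\Bigr)\lambda r\,(pq)^{r}\log q-O(n^{r}),
\]
where we used $\log(s!)\geq s\log s-s$. Since $\eta=O(1/\log n)$, $pq\geq n-p$, and $\log q=\log n-O(\log\log n)$, we get
\[
\log N\geq\frac{\lambda}{(r-1)!}\,n^{r}\log n-O(n^{r}\log\log n).
\]
The theorem now follows from Lemma~\ref{lem:design}.
\end{proof}

Combining Theorem~\ref{thm:lower} with Observation~\ref{obs:types}, we obtain the following bounds for other classes.

\begin{corollary}
The number of graphs in $\obs(\Ak(\cG))$ is at least
\begin{itemize}
\item $k^{(3-o(1))k^{2}}$ if $\cG$ is the class of cacti or of outerplanar graphs,
\item $k^{(3/2-o(1))k^{3}}$ if $\cG$ is the class of planar graphs, and
\item $k^{(1/(h-2)!-o(1))k^{h-1}}$ if $h\geq4$ and $\cG$ is the class of $K_{h}$-minor-free graphs or of graphs of treewidth at most $h-2$.
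\end{itemize}
\end{corollary}

\section{Enumeration of the obstructions}
\label{sec:enum}

We now turn to upper bounds. Throughout this section, $\cG\in\{\cF,\cS,\cP\}$ and $n=k+1$.

\subsection{An encoding by trees and words}

Let $G\in\obs(\Ak(\cG))$. Take a set $X$ as in Observation~\ref{obs:basic}, identify it with $[n]$, and let $F=G\setminus X$. A {\em leg} is an edge between $X$ and $F$. It is {\em carried} by its endpoint in $F$, and its {\em label} is its endpoint in $X$. We denote the number of legs by $m$.

\paragraph{Frames and words.}
From each cycle of the pseudoforest $F$, delete one edge and mark its two endpoints. Then add a new root $\rho$ and join it to one vertex of each component. Call the resulting rooted tree $F^{+}$. Choose an order on the children of each vertex, and an order on the legs carried by each vertex. The preorder traversal of $F^{+}$ then numbers the legs from $1$ to $m$, and their labels form a {\em word} in $[n]^{m}$.

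The {\em frame} consists of the graph $G[X]$ on $[n]$ and the unlabelled ordered tree $F^{+}$, together with its marks and the number of legs carried by each vertex. The frame and the word form an {\em encoding} of $G$. Each component of $F^{+}\setminus\{\rho\}$ has zero or two marked vertices, so an encoding determines $G$ up to isomorphism.

\begin{lemma}\label{lem:frames}
The encodings of the graphs in $\obs(\Ak(\cG))$ use $2^{O(k^{2})}$ different frames.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:size}, both $m$ and $N=|V(F)|$ are $O(k^{2})$. Given these two numbers, there are at most $2^{n^{2}}$ choices for $G[X]$, $4^{N}$ for the ordered rooted tree, $2^{N}$ for the marks, and $2^{N+m}$ for the distribution of the legs.
\end{proof}

Lemma~\ref{lem:degree} gives $m\leq n(2k+2)$ if $\cG=\cF$, and $m\leq m_{0}:=n(3k+4)$ in general. Counting all words of these lengths, we obtain the leading terms.

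\begin{corollary}\label{cor:first}
We have $\log|\obs(\Ak(\cF))|\leq2k^{2}\log k+O(k^{2})$. For $\cG\in\{\cS,\cP\}$, we have $\log|\obs(\Ak(\cG))|\leq3k^{2}\log k+O(k^{2})$.
\end{corollary}

\subsection{Asymptotic analysis}

To reach the second-order term, we show that either the word is short, or a constant fraction of its letters can be specified more cheaply than by a free choice from $[n]$. Let $k$ be large and set $\eps=(\log k)^{-1/3}$.

\paragraph{Pieces and branches.}
We process the vertices of $F^{+}\setminus\{\rho\}$ from the leaves upwards, assigning weights and selecting {\em heads}. The weight of a vertex is the number of legs it carries plus the weights of those of its children that are not heads. A vertex is a head if its weight is at least $200$. In addition, $\rho$ is a head.

The {\em piece} of a head $u$ consists of $u$ and all non-heads whose nearest head ancestor is $u$. Removing $u$ splits the piece into subtrees of $F^{+}$, which we call its {\em branches}. The pieces partition $V(F^{+})$. They are determined by the frame and do not depend on the chosen orders. Every branch carries fewer than $200$ legs. Every piece other than that of $\rho$ carries at least $200$ legs and is a connected set of $F$. A piece is {\em wide} if its branches together carry more than $\eps k$ legs, and {\em narrow} otherwise.

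In each narrow piece, list first the legs carried by the branches and then those carried by the head. A leg of a narrow piece is {\em repeated} if its label occurs earlier in this list. As $G$ is simple, the legs carried by one vertex have distinct labels. Hence the label of a repeated leg first occurs on a non-repeated leg carried by a branch of the same piece.

\begin{lemma}\label{lem:second}
If $\cG\in\{\cS,\cP\}$, then $|\obs(\Ak(\cG))|\leq2^{O(k^{2})}\,n^{m_{0}}\,\eps^{k^{2}/2}$.
\end{lemma}

\begin{proof}
Fix an encoding of each obstruction. We distinguish four cases, and in the second one we will change the chosen orders. By Lemma~\ref{lem:frames}, it suffices to show that, in each case and for each frame, the number of words that occur is at most
\begin{equation}\label{eq:target}
2^{O(k^{2})}\,n^{m_{0}}\,\eps^{k^{2}/2}=2^{O(k^{2})}\,n^{m_{0}}\exp\bigl(-\tfrac16k^{2}\log\log k\bigr).
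\end{equation}

\step{Case 1} $m<m_{0}-\eps^{2}k^{2}$. The number of words is at most $n^{m}\leq n^{m_{0}}\exp(-k^{2}(\log k)^{1/3})$, which is within the bound~\eqref{eq:target}.

\step{Case 2} The branches of the wide pieces carry at least $k^{2}/2$ legs in total. Select one leg from each such branch that carries a leg. This selects at least $k^{2}/400$ legs. Reorder the children of the head of each wide piece so that the labels of the selected legs of this piece appear in non-decreasing order, and use the resulting encoding.

Given the new frame, there are at most $2^{m}$ choices for the set of selected legs. There are at most $m/(\eps k)$ wide pieces, and at most $2^{n+j}$ non-decreasing sequences of length $j$ over $[n]$. So the labels of all selected legs can be chosen in at most $2^{nm/(\eps k)+m}=2^{O(k^{2}/\eps)}$ ways. The number of words is thus at most
\[
2^{O(k^{2}/\eps)}\,n^{m_{0}-k^{2}/400}=n^{m_{0}}\exp\bigl(-\Omega(k^{2}\log k)\bigr),
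\]
which is again within~\eqref{eq:target}.

\step{Case 3} There are $j\geq k^{2}/2$ repeated legs. Specify the set of repeated legs and the labels of all other legs. Each repeated leg then has at most $\eps k$ possible labels. There are at most $2^{m}$ choices for the set, and each yields at most $n^{m-j}(\eps k)^{j}\leq n^{m_{0}}\eps^{k^{2}/2}$ words, as required.

\step{Case 4} None of the previous cases applies. Let $\cQ$ be the set of all pieces other than that of $\rho$, so that $|\cQ|\leq m_{0}/200$. For $Q\in\cQ$, let $L(Q)\subseteq X$ be the set of labels of the legs carried by $Q$. An {\em incidence} is a pair $(v,Q)$ with $Q\in\cQ$ and $v\in L(Q)$.

\step{Claim 1} There are at least $(2-o(1))k^{2}$ incidences.

\step{Proof of Claim 1} Disregard the legs carried by the branches of wide pieces, the repeated legs, and the legs carried by the piece of $\rho$ if that piece is narrow. As $\rho$ itself carries no leg, we disregard at most $k^{2}/2+k^{2}/2+\eps k$ legs, including all those of the piece of $\rho$. The other legs give pairwise distinct incidences. Since $m\geq m_{0}-\eps^{2}k^{2}=(3-o(1))k^{2}$, Claim 1 follows.

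\medskip
For $v\in X$, let $\delta(v)$ and $H_{v}$ be as in Lemma~\ref{lem:degree}. Call an incidence $(v,Q)$ {\em guiding} if $\delta(v)\leq\eps k$ and at most nine elements of $L(Q)$ lie outside $H_{v}\cup\{v\}$.

\step{Claim 2} At most $(1.3+o(1))k^{2}$ incidences are not guiding.

\step{Proof of Claim 2} We have $\sum_{v\in X}\delta(v)\leq m_{0}-m\leq\eps^{2}k^{2}$. Hence $\delta(v)>\eps k$ for at most $\eps k$ vertices $v\in X$, and these vertices take part in at most $\eps k(3k+4)=o(k^{2})$ incidences.

Now let $v\in X$ satisfy $\delta(v)\leq\eps k$, and apply Lemma~\ref{lem:degree} to the pieces $Q\in\cQ$ with $v\in L(Q)$. After at most $k+5\eps k+4$ of them are discarded, every element of $X\setminus(H_{v}\cup\{v\})$ belongs to $L(Q)$ for at most three of the remaining pieces. So at most $3n/10$ of the remaining pieces have ten or more labels outside $H_{v}\cup\{v\}$. Thus $v$ takes part in at most $(1.3+o(1))k$ incidences that are not guiding. Summing over $v$ proves Claim 2.

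\medskip
Let $\cQ^{*}$ be the set of pieces that take part in a guiding incidence. By the two claims, $\sum_{Q\in\cQ^{*}}|L(Q)|\geq(0.7-o(1))k^{2}$. For each $Q\in\cQ^{*}$, fix a guiding incidence $(v,Q)$ and a leg with label $v$ carried by $Q$, which we call the {\em anchor} of $Q$. A leg carried by $Q$ is {\em guided} if its label lies in $H_{v}$. Anchors are not guided, since $v\notin H_{v}$. Each $Q\in\cQ^{*}$ carries at least $|L(Q)|-10$ guided legs. So, for large $k$, the number $j$ of guided legs satisfies
\[
j\geq(0.7-o(1))k^{2}-\frac{10\,m_{0}}{200}=(0.55-o(1))k^{2}\geq\frac{k^{2}}{2}.
\]

To specify the word, we first give the sets $H_{v}\cap X$ for all $v\in X$, and we say which legs are anchors and which are guided. There are at most $2^{n^{2}}3^{m}=2^{O(k^{2})}$ possibilities. Next we give the labels of all legs that are not guided, including the anchors. Finally, the label of a guided leg belongs to $H_{v}\cap X$, where $v$ is the label of the anchor of its piece. This set is already known and has at most $\delta(v)\leq\eps k$ elements. The last two steps leave at most $n^{m-j}(\eps k)^{j}\leq n^{m_{0}}\eps^{k^{2}/2}$ possibilities, which gives~\eqref{eq:target}.
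\end{proof}

Putting the lower and upper bounds together, we arrive at our main result.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for $\cG\in\{\cS,\cP\}$ and all sufficiently large $k$,
\[
3k^{2}\log k-Ck^{2}\log\log k\ \leq\ \log|\obs(\Ak(\cG))|\ \leq\ 3k^{2}\log k-\tfrac16k^{2}\log\log k+Ck^{2},
\]
and
\[
2k^{2}\log k-Ck^{2}\log\log k\ \leq\ \log|\obs(\Ak(\cF))|\ \leq\ 2k^{2}\log k+Ck^{2}.
\]
In particular, the class of $k$-apex sub-unicyclic graphs has $k^{(3+o(1))k^{2}}$ minor-obstructions.
\end{theorem}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:lower} and Observation~\ref{obs:types}. The upper bound for $\cF$ is in Corollary~\ref{cor:first}. The upper bound for $\cS$ and $\cP$ follows from Lemma~\ref{lem:second}, because $m_{0}\log n=3k^{2}\log k+O(k\log k)$ and $\log\eps=-\frac13\log\log k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS}
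N.~Alon, A.~Moitra, and B.~Sudakov.
Nearly complete graphs decomposable into large induced matchings and their applications.
{\em J. Eur. Math. Soc.}, 15(5):1575--1596, 2013. arXiv:1111.0253.

\bibitem{CDF}
K.~Cattell, M.~J. Dinneen, and M.~R. Fellows.
Obstructions to within a few vertices or edges of acyclic.
arXiv:math/9502226, 1995.

\bibitem{DD}
G.~Ding and S.~Dziobiak.
Excluded-minor characterization of apex-outerplanar graphs.
{\em Graphs Combin.}, 32, 2016.

\bibitem{Din}
M.~J. Dinneen.
Too many minor order obstructions (for parameterized lower ideals).
{\em J. Univers. Comput. Sci.}, 3(11), 1997.

\bibitem{DCF}
M.~J. Dinneen, K.~Cattell, and M.~R. Fellows.
Forbidden minors to graphs with small feedback sets.
{\em Discrete Math.}, 230, 2001.

\bibitem{FLMS}
F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh.
Planar $\mathcal{F}$-deletion: approximation, kernelization and optimal FPT algorithms.
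In {\em Proc. FOCS}, 2012.

\bibitem{GGHS}
A.~Ghazy, J.~Greilhuber, T.~A. Hartmann, and R.~Sharma.
Where treewidth and pathwidth diverge: towards a uniform kernel for Pathwidth-$\eta$ Deletion.
arXiv:2608.09800, 2026.

\bibitem{GJLS}
A.~C. Giannopoulou, B.~M.~P. Jansen, D.~Lokshtanov, and S.~Saurabh.
Uniform kernelization complexity of hitting forbidden minors.
{\em ACM Trans. Algorithms}, 13, 2017. arXiv:1502.03965.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Iwa}
Y.~Iwata.
Linear-time kernelization for feedback vertex set.
In {\em Proc. ICALP}, 2017.

\bibitem{LP}
A.~Leivaditis, A.~Singh, G.~Stamoulis, D.~M. Thilikos, and K.~Tsatsanis.
Minor-obstructions for apex-pseudoforests.
arXiv:1811.06761, 2018.

\bibitem{LS}
A.~Leivaditis, A.~Singh, G.~Stamoulis, D.~M. Thilikos, K.~Tsatsanis, and V.~Velona.
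Minor-obstructions for apex sub-unicyclic graphs.
arXiv:1902.02231, 2019.

\bibitem{PPP}
A.~Pavelescu, E.~Pavelescu, and M.~Potter.
New minor minimal non-apex graphs.
arXiv:2604.03433, 2026.

\bibitem{PRS}
G.~Philip, A.~Rai, and S.~Saurabh.
Generalized pseudoforest deletion: algorithms and uniform kernel.
{\em SIAM J. Discrete Math.}, 32, 2018.

\bibitem{RaiS}
A.~Rai and S.~Saurabh.
Bivariate complexity analysis of Almost Forest Deletion.
{\em Theoret. Comput. Sci.}, 708, 2018.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. XX. Wagner's conjecture.
{\em J. Combin. Theory Ser. B}, 92(2):325--357, 2004.

\bibitem{RST}
J.~Ru\'e, K.~S. Stavropoulos, and D.~M. Thilikos.
Outerplanar obstructions for a feedback vertex set.
{\em European J. Combin.}, 33, 2012.

\bibitem{SST}
I.~Sau, G.~Stamoulis, and D.~M. Thilikos.
$k$-apices of minor-closed graph classes. I. Bounding the obstructions.
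{\em J. Combin. Theory Ser. B}, 161, 2023. arXiv:2103.00882.

\bibitem{Tho}
S.~Thomass\'e.
A $4k^{2}$ kernel for feedback vertex set.
{\em ACM Trans. Algorithms}, 6(2), 2010.

\end{thebibliography}

\end{document}
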